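\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Memory capacity and rank-constrained matrices]{Memory capacity of
two-layer networks\\ and rank-constrained matrices}
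\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A two-layer neural network with $d$ inputs and $m$ hidden units has about
$md$ parameters. For smooth activation functions, Madden and Thrampoulidis
[SIAM J.~Math.~Data Sci.~6, 2024] showed that such a network can fit
arbitrary real labels on about $md/2$ generic points, leaving a factor of
two between the known lower and upper bounds. In this paper we close that
gap. Our main result shows that the memory capacity is $(1+o(1))md$ as
$m,d\to\infty$, for every locally Lipschitz activation that is smooth and
not a polynomial on some interval. The proof lets the hidden units collide
in groups, so that each group computes a quadratic form of bounded rank.
The groups are kept independent by the method of Guillot, Khare, and
Rajaratnam for entrywise functions of special rank $2$ matrices, and a
non-immersion theorem for flag manifolds supplies the real solutions. For
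the classical sigmoids we also obtain the lower bound $md+1$ for all $m$
and $d$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{Sintro}

The number of data points that a neural network can memorize has been
studied for sixty years (see e.g.\ Cover \cite{Cover}, Baum \cite{Baum},
Sakurai \cite{Sakurai}, Sontag \cite{Sontag92}, Yamasaki \cite{Yamasaki},
Yun, Sra, and Jadbabaie \cite{YSJ}, Vershynin \cite{Vershynin}, and
Bubeck, Eldan, Lee, and Mikulincer \cite{BELM}). The basic case is a
network with $d$ inputs and one hidden layer of $m$ units. For threshold
units and binary labels, Baum and Sakurai showed that about $md$ points in
general position can be memorized. This is essentially the number of
parameters.

For real labels the known results are weaker. Yamasaki announced a bound
of about $md/2$ for sigmoids, and about $md/4$ was obtained for the
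rectified linear unit in \cite{BELM}. Madden and Thrampoulidis \cite{MT}
then proved a bound of about $md/2$ for every activation that is real
analytic, and not a polynomial, near some point. They find parameters at
which the Jacobian of the network has full rank, and subtract a second copy
of the network so that the output vanishes there. Half of the hidden units
are spent on this cancellation. The only known upper bound is the parameter
count, and to our knowledge it has remained open whether the factor of two
is necessary.

The goal of this paper is to show that it is not. Our starting point is
the work of Guillot, Khare, and Rajaratnam \cite{GKR} on entrywise maps
under rank constraints. They test a function $f$ on the \emph{special rank
$2$ matrices} $a\one+uu^T$. Taylor's theorem expands $f[a\one+uu^T]$ into
rank $1$ terms, and Vandermonde determinants show that these are
independent, so each nonzero derivative of $f$ at $a$ contributes one to
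the rank. Hidden units with a common bias and parallel weights apply the
activation entrywise to a matrix of just this kind. We use such units as
base points for independent groups of neurons, and spend only two units of
each group on cancellation.\medskip

\noindent\textit{Notation.}
We first fix the terms used throughout the paper.

\begin{definition}\label{Dcap}
Let $\sigma:\R\to\R$. A \emph{network with $m$ hidden units} on $\R^d$ is
a function
\begin{equation}\label{Enet}
N(x)=c+\sum_{j=1}^m a_j\,\sigma(b_j+w_j^Tx),
\qquad a_j,b_j,c\in\R,\quad w_j\in\R^d.
\end{equation}
A tuple $X=(x_1,\dots,x_n)\in(\R^d)^n$ is \emph{memorizable} if for every
$y\in\R^n$ there is such a network with $N(x_i)=y_i$ for all $i$. The
\emph{memory capacity} $\capa_\sigma(m,d)$ is the supremum of the integers
$n$ for which Lebesgue almost every $X\in(\R^d)^n$ is memorizable.
\end{definition}

We write $f[A]:=(f(a_{ij}))$ for a matrix $A=(a_{ij})$, and $\one$ for a
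vector or matrix of ones. The space of real symmetric $D\times D$ matrices
is $\Sy_D$, and $\nu_2$ is the $2$-adic valuation on $\mathbb{Q}$. A
\emph{regular zero} of a smooth map into $\R^n$ is a zero at which the
differential is surjective.\medskip

The paper has three main results. The first determines the leading term of
the memory capacity.

\begin{utheorem}[Smooth activations, leading term]\label{TA}
Suppose that $\sigma$ is $C^\infty$ and not a polynomial on some open
interval. Then for all $m\geq1$ and $d\geq1000$,
\[
\capa_\sigma(m,d)\ \geq\ md\left(1-\frac{6}{\sqrt m}-\frac{6}{\sqrt d}\right).
\]
If $\sigma$ is also locally Lipschitz on $\R$, then
$\capa_\sigma(m,d)/(md)\to1$ as $\min(m,d)\to\infty$.
\end{utheorem}

No relation between $m$ and $d$ is assumed, and the constants do not depend
on $\sigma$. The theorem applies to the logistic function, $\tanh$,
softplus, the exponential, GELU, SiLU, and ELU. We deduce it from the
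following explicit bound, which needs only finitely many derivatives.

\begin{utheorem}[Finite smoothness, explicit bound]\label{TB}
Let $k,B,D$ be positive integers such that $D$ is even and
\begin{equation}\label{Ecrit}
8k^2+6k\log_2D\leq D.
\end{equation}
Suppose that, on some open interval, $\sigma$ is $C^{B+1}$ and is not a
polynomial of degree at most $B$. If $m\geq(4k+2)B$ and $d\geq D+1$, then
\[
\capa_\sigma(m,d)\ \geq\ (4k-1)BD+2B.
\]
\end{utheorem}

For instance, taking $B=1$ gives $\capa_\sigma(m,d)\geq(m-6)(d-2)$ for each
fixed $m\geq6$ and all large $d$, as soon as $\sigma$ is $C^2$ and not
affine on some interval.

Our third result returns to the classical sigmoids. Their symmetry allows a
shorter argument, which works for networks of every size.

\begin{utheorem}[Odd activations, arbitrary size]\label{TC}
Let $m,d\geq1$. Suppose that for some $b\in\R$ the function
$t\mapsto\sigma(b+t)-\sigma(b)$ is odd and real analytic near $0$, with at
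least $m$ nonzero Taylor coefficients at $0$. Then
$\capa_\sigma(m,d)\geq md+1$.
\end{utheorem}

This covers the logistic function, $\tanh$, $\arctan$, and the error
function. It is the counterpart for real labels of Sakurai's bound $md+1$
for binary labels \cite{Sakurai}. When $d=1$, the bound $2m-1$ of Sontag
\cite{Sontag92} for sigmoids is stronger for $m\geq3$.

The paper is organized as follows. Section~\ref{Sprev} recalls the earlier
results and extends the rank bound of \cite{GKR} to the form we need.
Section~\ref{Slimit} describes a three-step approach and reduces
memorization to finding a regular zero of a quadratic map.
Section~\ref{Stop} shows that this map has a nontrivial zero.
Section~\ref{Sreg} shows that the zero is almost always regular, and proves
Theorems~\ref{TA} and~\ref{TB}. Theorem~\ref{TC} is proved in
Section~\ref{Sodd}.

\section{Previous results and extensions}\label{Sprev}

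We begin with the standard upper bound.

\begin{proposition}\label{Pupper}
If $\sigma$ is locally Lipschitz, then $\capa_\sigma(m,d)\leq m(d+2)+1$.
\end{proposition}

\begin{proof}
For fixed $X$, the vector $(N(x_i))_{i=1}^n$ is a locally Lipschitz
function of the $m(d+2)+1$ parameters in \eqref{Enet}. If $n$ exceeds this
number, the image is a null set in $\R^n$.
\end{proof}

The lower bound of \cite{MT} rests on the fact that a map whose image is a
cone is surjective as soon as it has a regular zero. The doubling that
produces such a zero also underlies the theorem of Blekherman and Teitler
\cite{BT} that maximal rank is at most twice generic rank. Buczy\'nski and
Micha{\l}ek \cite{BM} recently used more economical regular decompositions
of zero to show that the maximal rank of $n\times n\times n$ tensors is
$n^2/3+O(n^{3/2})$. We follow the same principle. In our setting the zero
depends on the data, and we obtain it by a topological argument.

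The result on entrywise functions that guides our construction is the
following.

\begin{proposition}[Guillot--Khare--Rajaratnam,
{\cite[Proposition 4.7]{GKR}}]\label{PGKR}
Let $n\geq2$ and $1\leq k\leq n$, and let $f$ be defined on an open
interval centered at $a$. If $f$ has at least $k$ nonzero derivatives at
$a$, counting the one of order zero, then $f[a\one+uu^T]$ has rank at least
$k$ for some $u\in\R^n$.
\end{proposition}

We need a rectangular version, in which one of the two vectors is
prescribed by the data and every maximal minor is nonzero. The proof uses
the same expansion, whose determinantal form goes back to Loewner and Horn
\cite{Horn}. Call an $n\times B$ matrix with $n\geq B$ \emph{uniform} if
all of its $B\times B$ minors are nonzero.

\begin{proposition}\label{Puniform}
Let $n\geq B\geq1$, and let $s\in\R^n$ have distinct entries.
\begin{enumerate}
\item Suppose that $f$ is $C^{B-1}$ near $b$, and that $f^{(j)}(b)\neq0$
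for $0\leq j<B$. If $\tau\in\R^B$ has distinct entries, then
$f[b\one+\epsilon s\tau^T]$ is uniform for all small $\epsilon>0$.

\item Suppose that, on an open interval $J$, the function $\sigma$ is
$C^{B+1}$ and is not a polynomial of degree at most $B$. Then there exist
$b\in J$ and $t\in\R^B$ such that $b\one+st^T$ has entries in $J$, and both
$\sigma'[b\one+st^T]$ and $\sigma''[b\one+st^T]$ are uniform.
\end{enumerate}
\end{proposition}

\begin{proof}\hfill
\begin{enumerate}
\item There are finitely many minors, so we may assume $n=B$. Put
$c_j:=f^{(j)}(b)/j!$, and let $V_s:=(s_i^j)$ and $V_\tau:=(\tau_i^j)$ be
the Vandermonde matrices with columns $0\leq j<B$. By Taylor's theorem,
\[
V_s^{-1}\,f[b\one+\epsilon s\tau^T]\,(V_\tau^T)^{-1}
=\diag(c_0,c_1\epsilon,\dots,c_{B-1}\epsilon^{B-1})+o(\epsilon^{B-1}).
\]
After row $j$ is divided by $\epsilon^j$, the right side tends to the
nonsingular matrix $\diag(c_0,\dots,c_{B-1})$.

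\item We argue as in the proof of \cite[Theorem 4.5]{GKR}. The function
$\sigma^{(B+1)}$ has no zeros on some open subinterval of $J$. By Rolle's
theorem, each lower derivative has finitely many zeros there. Hence there
is a point $b\in J$ at which $\sigma',\dots,\sigma^{(B+1)}$ are all
nonzero. Apply (1) to $f=\sigma'$ and to $f=\sigma''$, and take
$t=\epsilon\tau$ with $\epsilon$ small.\qedhere
\end{enumerate}
\end{proof}

In Section~\ref{Sodd} we also use generalized Vandermonde matrices.

\begin{proposition}[{\cite[Chapter XIII, \S8]{Gantmacher}}]\label{Pvdm}
If $0<\mu_1<\dots<\mu_r$ and $p_1<\dots<p_r$ are real numbers, then the
matrix $(\mu_i^{p_j})_{i,j=1}^r$ is nonsingular.
\end{proposition}

\section{Memorization under rank constraints I:\\
The special rank $2$ case}\label{Slimit}

\subsection{A three-step approach}\label{S3step}

Fix positive integers $k,B,D$. We use $B$ groups of $4k+2$ hidden units,
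and two sets of parameters:
\[
\theta=(u_{\beta j},v_{\beta j})_{1\leq\beta\leq B,\ 1\leq j\leq2k}
\in(\R^D)^{4kB},\qquad
\eta=(\eta_\beta)_{1\leq\beta\leq B}\in(\R^D)^B.
\]
To the group $\beta$ we attach the matrix
\begin{equation}\label{EQ}
Q_\beta(\theta):=\sum_{j=1}^{2k}
\bigl(u_{\beta j}u_{\beta j}^T-v_{\beta j}v_{\beta j}^T\bigr)\in\Sy_D,
\end{equation}
which has rank at most $4k$. Let $\Gamma=(\gamma_{i\beta})$ and
$\Gamma'=(\gamma'_{i\beta})$ be $n\times B$ matrices, and set
$Q^{(i)}(\theta):=\sum_\beta\gamma_{i\beta}Q_\beta(\theta)$. For
$Z=(z_1,\dots,z_n)\in(\R^D)^n$, define a polynomial map $\Phi_Z$ with
values in $\R^n$ by
\begin{equation}\label{EPhi}
\Phi_Z(\theta,\eta)_i:=z_i^TQ^{(i)}(\theta)z_i
+\sum_{\beta=1}^B\gamma'_{i\beta}\,\eta_\beta^Tz_i.
\end{equation}
Finally, let
\begin{equation}\label{ETheta}
\Theta:=\{\theta:\ \tr Q_\beta(\theta)=0\text{ for all }\beta,\
\text{and }Q_\beta(\theta)\neq0\text{ for some }\beta\}.
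\end{equation}

The proof of Theorem~\ref{TB} has three steps.
\begin{enumerate}
\item[(S1)] When $\Gamma$ and $\Gamma'$ are obtained by applying
$\frac12\sigma''$ and $\sigma'$ entrywise to a special rank $2$ matrix, a
regular zero of $\Phi_Z$ makes the data memorizable.
\item[(S2)] If $n$ is not too large, then for every $Z$ the map $\Phi_Z$
has a zero $(\theta,0)$ with $\theta\in\Theta$.
\item[(S3)] If $n$ is not too small and $\Gamma,\Gamma'$ are uniform, then
for almost every $Z$ all such zeros are regular.
\end{enumerate}
Condition \eqref{Ecrit} ensures that the ranges of $n$ in (S2) and (S3)
overlap. Proposition~\ref{Puniform} is what allows (S1) and (S3) to use the
same matrices.

\subsection{Colliding hidden units}

We now carry out (S1). Let $d\geq D+1$. For $x\in\R^d$, denote its first
coordinate by $s\in\R$ and its next $D$ coordinates by $z\in\R^D$. The
remaining coordinates will not be used.

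\begin{proposition}\label{Plimit}
Let $\sigma$ be $C^2$ on an open interval $J$, and let $m\geq(4k+2)B$. Let
$X\in(\R^d)^n$ have coordinates $s=(s_1,\dots,s_n)^T$ and
$Z=(z_1,\dots,z_n)$. Suppose that $b\in\R$ and $t\in\R^B$ are such that
$b\one+st^T$ has entries in $J$, and put
\begin{equation}\label{EGamma}
\Gamma:=\tfrac12\sigma''[b\one+st^T],\qquad
\Gamma':=\sigma'[b\one+st^T].
\end{equation}
If $\Phi_Z$ has a regular zero, then every tuple in a neighborhood of $X$
is memorizable.
\end{proposition}

\begin{proof}
For a point $x$ with coordinates $(s,z)$, write $\zeta_\beta:=b+t_\beta s$.
Also put $\lambda_\beta:=\sum_j(u_{\beta j}-v_{\beta j})$. For $\delta>0$
define
\begin{align*}
N_{\delta,\theta,\eta}(x):={}&\ \delta^{-2}\sum_{\beta=1}^B\sum_{j=1}^{2k}
\Bigl(\sigma(\zeta_\beta+\delta u_{\beta j}^Tz)
-\sigma(\zeta_\beta+\delta v_{\beta j}^Tz)\Bigr)\\
&-\delta^{-4}\sum_{\beta=1}^B
\Bigl(\sigma(\zeta_\beta+\delta^3\lambda_\beta^Tz-\delta^4\eta_\beta^Tz)
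-\sigma(\zeta_\beta)\Bigr).
\end{align*}
This is a network with $(4k+2)B$ hidden units. By Taylor's theorem, the
group $\beta$ contributes
\[
\delta^{-1}\sigma'(\zeta_\beta)\lambda_\beta^Tz
+\tfrac12\sigma''(\zeta_\beta)\,z^TQ_\beta(\theta)z+o(1)
\]
to the first line, and
\[
-\delta^{-1}\sigma'(\zeta_\beta)\lambda_\beta^Tz
+\sigma'(\zeta_\beta)\eta_\beta^Tz+O(\delta^2)
\]
to the second. Hence, as $\delta\to0^+$,
\begin{equation}\label{Elim}
N_{\delta,\theta,\eta}(x)\longrightarrow
\sum_{\beta=1}^B\Bigl(\tfrac12\sigma''(\zeta_\beta)\,z^TQ_\beta(\theta)z
+\sigma'(\zeta_\beta)\,\eta_\beta^Tz\Bigr),
\end{equation}
uniformly on compact sets of $(\theta,\eta,x)$ on which all
$\zeta_\beta\in J$. The limit is continuous, and at $x=x_i$ it equals
$\Phi_Z(\theta,\eta)_i$.

Since $\Phi_Z$ has a regular zero, the implicit function theorem gives a
closed ball $K=\{y\in\R^n:|y|\leq\rho\}$ with $\rho>0$, and a continuous
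map $g$ on $K$ with $\Phi_Z(g(y))=y$. By \eqref{Elim}, if
$X'=(x'_1,\dots,x'_n)$ is close to $X$ and $\delta$ is small, then the map
\[
\Psi(y):=\bigl(N_{\delta,g(y)}(x'_i)\bigr)_{i=1}^n
\]
is continuous on $K$ and satisfies $|\Psi(y)-y|\leq\rho/2$. For
$|y_0|\leq\rho/2$, the map $y\mapsto y_0+y-\Psi(y)$ sends $K$ into itself.
Brouwer's theorem gives a fixed point, at which $\Psi(y)=y_0$. Thus all
sufficiently small label vectors are attained on $X'$. Rescaling the output
weights gives every label vector.
\end{proof}

\section{Memorization under rank constraints II:\\
Quadratic forms of bounded rank}\label{Stop}

This section is devoted to (S2). We need real solutions of a system of
quadratic equations, so a count of dimensions does not suffice. Let
\[
\mathcal{Q}_{k,D}:=\Bigl\{Q=\sum_{j=1}^{2k}(u_ju_j^T-v_jv_j^T):\
u_j,v_j\in\R^D,\ \tr Q=0\Bigr\}\subset\Sy_D.
\]

\begin{theorem}\label{Tkernel}
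Let $D=2q$, $1\leq k\leq q-2$, and $B\geq1$. If
\begin{equation}\label{Ekernel}
n+1<2Bk\,(4q-4k-3\log_2q-1),
\end{equation}
then every linear map $\Lambda:(\Sy_D)^B\to\R^n$ vanishes at a nonzero
element of $(\mathcal{Q}_{k,D})^B$.
\end{theorem}

We will show that a map $\Lambda$ without such a zero immerses a product of
flag manifolds in $\R^n$. Heinosaari, Mazzarella, and Wolf \cite{HMW} and
Kech, Vrana, and Wolf \cite{KVW} used topological obstructions of this kind
to bound the number of measurements in quantum tomography. The obstruction
we use is due to Atiyah and Hirzebruch \cite{AH}, and in the case of
immersions to Sanderson and Schwarzenberger \cite{SS}; see also
\cite{Mayer}, and \cite{Walgenbach} for homogeneous spaces. We include the
short proof of the version needed here.

For a complex line bundle $L$ on a compact complex manifold $Y$, define the
polynomial
\[
H_{Y,L}(t):=\int_Ye^{tc_1(L)}\td(Y).
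\]

\begin{proposition}\label{Pimm}
If the smooth manifold underlying $Y$ immerses in $\R^{2h}$, then
$2^hH_{Y,L}(1/2)\in\Z$.
\end{proposition}

\begin{proof}
Let $r:=\dim_\C Y$, and let $\xi_1,\dots,\xi_r$ be the Chern roots of $TY$.
The normal bundle $E$ of the immersion is oriented, has real rank $2(h-r)$,
and $TY\oplus E$ is trivial. Thus $w_2(E)$ is the reduction of $c_1(Y)$
modulo $2$, and $E$ has a spin$^c$ structure with determinant class
$c_1(Y)$. Its complex spinor bundle $S$ satisfies
\[
\ch S=2^{h-r}e^{c_1(Y)/2}\prod_{j=1}^{h-r}\cosh(\chi_j/2),
\]
where $\prod_j(1+\chi_j^2)$ is the Pontryagin class of $E$ (see
\cite[Chapter III and Appendix D]{LM}). The product of hyperbolic cosines
is a stable multiplicative class, so in rational cohomology it equals
$\prod_i\cosh(\xi_i/2)^{-1}$. Therefore
$\ch S=2^h\prod_i(1+e^{-\xi_i})^{-1}$, and
\[
\ch(S\otimes L)\td(Y)
=2^{h-r}\,e^{c_1(L)}\prod_{i=1}^r\frac{2\xi_i}{1-e^{-2\xi_i}}.
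\]
The top-degree part of the right side is $2^{h-r}\cdot2^r$ times that of
$e^{c_1(L)/2}\td(Y)$. Hence
\[
\int_Y\ch(S\otimes L)\td(Y)=2^hH_{Y,L}(1/2).
\]
By the Atiyah--Singer theorem, $\int_Y\ch(F)\td(Y)$ is an integer for every
smooth complex vector bundle $F$ on $Y$, being the index of the Dolbeault
operator twisted by $F$.
\end{proof}

For the rest of the section, let $D=2q$ and $1\leq k\leq q-2$. Let $Y$ be
the variety of flags $V_1\subset\dots\subset V_k\subset\C^D$ such that
$\dim V_j=j$ and the standard symmetric bilinear form vanishes on $V_k$.
The group $SO(D)$ acts transitively on $Y$. The flag in which $V_j$ is
spanned by $e_1+ie_2,\dots,e_{2j-1}+ie_{2j}$ gives the identification
\begin{equation}\label{EY}
Y=SO(D)\big/\bigl(SO(2)^k\times SO(D-2k)\bigr).
\end{equation}
Let $L$ be the line bundle on $Y$ with fiber $\det V_k^*$.

\begin{lemma}\label{Lval}
The rational number $H_{Y,L}(1/2)$ is nonzero, and
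\[
\nu_2\bigl(H_{Y,L}(1/2)\bigr)\leq-k\,(4q-4k-3\log_2q-1).
\]
\end{lemma}

\begin{proof}
Let $\lambda:=(1,\dots,1,0,\dots,0)\in\Z^q$ have $k$ ones, and let
$\rho_i:=q-i$. For integers $t\geq0$, the Riemann--Roch and
Borel--Weil--Bott theorems \cite{Bott} show that $H_{Y,L}(t)$ is the
dimension of the irreducible representation of $SO(2q)$ with highest weight
$t\lambda$. By Weyl's dimension formula \cite[\S24]{FH},
\[
H_{Y,L}(t)=\prod_{1\leq i<j\leq q}
\frac{(\rho_i+t\lambda_i)^2-(\rho_j+t\lambda_j)^2}{\rho_i^2-\rho_j^2}.
\]
Both sides are polynomials, so this also holds at $t=1/2$, where all the
factors are positive. The factors with $i>k$ equal $1$. Now fix $i\leq k$.

First consider the $q-k$ factors with $j>k$. Each numerator
$(\rho_i+\frac12)^2-\rho_j^2$ is an odd integer divided by $4$, so has
valuation $-2$. The product of the denominators is
\[
\prod_{l=0}^{q-k-1}(\rho_i-l)\cdot\prod_{l=0}^{q-k-1}(\rho_i+l).
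\]
Each of these two products consists of $q-k$ consecutive positive integers,
and so is divisible by $(q-k)!$. By Legendre's formula,
$\nu_2((q-k)!)\geq q-k-\log_2q$. Thus the factors with $j>k$ have total
valuation at most $-4(q-k)+2\log_2q$.

The factors with $i<j\leq k$ telescope:
\[
\prod_{j=i+1}^k\frac{\rho_i+\rho_j+1}{\rho_i+\rho_j}
=\frac{2\rho_i}{\rho_i+\rho_k}.
\]
This has valuation at most $1+\log_2q$. Adding the two estimates and
summing over $1\leq i\leq k$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tkernel}]
Let $M\in\Sy_D$ be the block diagonal matrix with blocks
$\Id_2,2\Id_2,\dots,k\Id_2$, followed by a zero block. By \eqref{EY}, the
formula $g\mapsto gMg^T$ defines a smooth map $\iota:Y\to\Sy_D$. At the
base point, its differential sends a skew-symmetric matrix $A$ to $AM-MA$.
This vanishes exactly when $A$ lies in the Lie algebra of
$SO(2)^k\times SO(D-2k)$. By equivariance, $\iota$ is an immersion.

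The matrix $AM-MA$ has trace zero. It equals $C+C^T$, where $C:=AM$ has
rank at most $2k$. Write $C=\sum_{j=1}^{2k}f_jg_j^T$ with
$f_j,g_j\in\R^D$. The identity
\[
fg^T+gf^T=\tfrac12(f+g)(f+g)^T-\tfrac12(f-g)(f-g)^T
\]
then shows that $AM-MA\in\mathcal{Q}_{k,D}$. Since $\mathcal{Q}_{k,D}$ is
invariant under $SO(D)$, the differential of $\iota$ takes values in
$\mathcal{Q}_{k,D}$ at every point.

Suppose that $\Lambda$ vanishes at no nonzero element of
$(\mathcal{Q}_{k,D})^B$. Then
$\Lambda\circ(\iota\times\dots\times\iota)$ immerses $Y^B$ in $\R^n$, and
hence in $\R^{2h}$ with $h:=\lceil n/2\rceil$. The external tensor product
of $B$ copies of $L$ is a line bundle on $Y^B$ with polynomial
$H_{Y,L}^B$. Proposition~\ref{Pimm} and Lemma~\ref{Lval} now give
\[
h\geq Bk\,(4q-4k-3\log_2q-1).
\]
As $2h\leq n+1$, this contradicts \eqref{Ekernel}.
\end{proof}

\section{Memorization under rank constraints III:\\
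Regularity of the zeros}\label{Sreg}

\subsection{Zeros for generic data}

We now turn to (S3), with the notation of Section~\ref{S3step}. We use the
following standard facts (see \cite{vdD}). Semialgebraic sets are stable
under projection, which does not raise dimension. A semialgebraic set with
empty interior is null. A semialgebraic family of nonempty sets admits a
semialgebraic selection, and a semialgebraic map on an open set is $C^1$ on
a dense open subset. Finally, if the fibers of a semialgebraic family over
a subset of $\R^p$ have dimension at most $e$, then the total space has
dimension at most $p+e$.

\begin{proposition}\label{Preg}
Let $n\geq(4k-1)BD+2B$, and let $\Gamma$ and $\Gamma'$ be uniform. Then for
almost every $Z\in(\R^D)^n$, every zero of $\Phi_Z$ of the form
$(\theta,0)$ with $\theta\in\Theta$ is regular.
\end{proposition}

\begin{proof}
Let $\mathcal{B}$ be the set of $Z$ for which the conclusion fails. It is
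semialgebraic, so it suffices to show that its interior is empty. We
suppose otherwise and reach a contradiction in three steps.\medskip

\noindent\textit{Step 1: The linear part.}
Let $\gamma'_i\in\R^B$ be the $i$th row of $\Gamma'$. We claim that, for
$Z$ outside a proper algebraic set, any $BD$ of the vectors
$\gamma'_i\otimes z_i\in\R^{BD}$ are linearly independent. Given $BD$
indices, split them into $D$ sets of size $B$, and put $z_i=e_l$ on the
$l$th set. The determinant is then, up to sign, a product of $D$ maximal
minors of $\Gamma'$, and these are nonzero. So each of the finitely many
determinants is a nonzero polynomial in $Z$, which proves the
claim.\medskip

\noindent\textit{Step 2: An irregular zero is singular at many data
points.}
There is a nonempty open set $\mathcal{U}\subset\mathcal{B}$ on which the
claim of Step 1 holds, together with a $C^1$ map
$\theta:\mathcal{U}\to\R^{4kBD}$ with values in $\Theta$, such that
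$(\theta(Z),0)$ is a zero of $\Phi_Z$ that is not regular. Fix
$Z\in\mathcal{U}$, and choose a nonzero $\omega\in\R^n$ orthogonal to the
image of the differential of $\Phi_Z$ at $(\theta(Z),0)$.

The partial derivatives in $\eta$ give
$\sum_i\omega_i\,\gamma'_i\otimes z_i=0$. By Step 1, the vector $\omega$
has at least $BD+1$ nonzero entries.

Next, differentiate the identity $\Phi_Z(\theta(Z),0)=0$ with respect to
$z_i$, and pair the result with $\omega$. The terms that come from varying
$\theta(Z)$ vanish, by the choice of $\omega$. Only the $i$th component of
$\Phi_Z$ depends explicitly on $z_i$, so what remains is
\[
2\omega_i\,Q^{(i)}(\theta(Z))\,z_i=0.
\]
It follows that $\mathcal{U}$ is covered by the projections of the finitely
many sets
\[
\mathcal{I}_S:=\bigl\{(\theta,Z):\ \theta\in\Theta,\
z_i^TQ^{(i)}(\theta)z_i=0\ \ \forall i,\quad
Q^{(i)}(\theta)z_i=0\ \ \forall i\in S\bigr\},
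\]
where $S\subset\{1,\dots,n\}$ has $BD+1$ elements.\medskip

\noindent\textit{Step 3: Counting dimensions.}
Fix $\theta\in\Theta$. Since $\Gamma$ is uniform and some $Q_\beta(\theta)$
is nonzero, at most $B-1$ of the matrices $Q^{(i)}(\theta)$ vanish. The
others are nonzero symmetric matrices of trace zero, and so have rank at
least $2$. The fiber of $\mathcal{I}_S$ over $\theta$ is a product of $n$
subsets of $\R^D$. When $Q^{(i)}(\theta)\neq0$, the $i$th factor has
codimension at least $1$, and at least $2$ if $i\in S$. Thus the fiber has
codimension at least $n+(BD+1)-2(B-1)$. As $\Theta\subset\R^{4kBD}$, we
obtain
\[
\dim\mathcal{I}_S\leq nD+(4k-1)BD+2B-3-n<nD.
\]
Hence the projections of the sets $\mathcal{I}_S$ cannot cover the open set
$\mathcal{U}\subset\R^{nD}$.
\end{proof}

\subsection{Proofs of Theorems \ref{TB} and \ref{TA}}

It remains to combine the three steps.

\begin{proof}[Proof of Theorem \ref{TB}]
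Put $n:=(4k-1)BD+2B$ and $q:=D/2$. By \eqref{Ecrit} we have
$q\geq4k^2\geq k+2$. Moreover,
\begin{align*}
2Bk\,(4q-4k-3\log_2q-1)-n
&=B\,(D-8k^2-6k\log_2D+4k-2)\\
&\geq B(4k-2)\geq2,
\end{align*}
so \eqref{Ekernel} holds.

Fix first coordinates $s_1,\dots,s_n$ that are distinct, and fix the unused
coordinates arbitrarily. By Proposition~\ref{Puniform}(2), we can choose
$b$ and $t$ so that the matrices $\Gamma,\Gamma'$ in \eqref{EGamma} are
uniform. For any $Z$, apply Theorem~\ref{Tkernel} to the linear map
\[
\Lambda(Q_1,\dots,Q_B):=
\Bigl(\sum_{\beta=1}^B\gamma_{i\beta}\,z_i^TQ_\beta z_i\Bigr)_{i=1}^n.
\]
This yields $\theta\in\Theta$ with $\Phi_Z(\theta,0)=0$. By
Proposition~\ref{Preg}, this zero is regular for almost every $Z$. By
Proposition~\ref{Plimit}, the corresponding tuple $X$ then lies in the
interior $\mathcal{G}$ of the set of memorizable tuples.

The complement of $\mathcal{G}$ is closed, hence measurable, and we have
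shown that almost all of its slices are null. It is therefore null by
Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
The lower bound is vacuous if $m\leq36$, so assume $m>36$. Let $D$ be the
largest even integer less than $d$, so that $D\geq d-2\geq998$. Put
\[
\mu:=\min(\sqrt m,\sqrt D/4),\qquad k:=\lfloor\mu\rfloor,\qquad
B:=\lfloor m/(4k+2)\rfloor.
\]
Then $\mu\geq6$, so $k\geq3\mu/4$, and $B\geq1$ since
$4\sqrt m+2\leq m$. We have $8k^2\leq D/2$. We also have
$6k\log_2D\leq D/2$, because $3\log_2D\leq\sqrt D$ for $D\geq998$. Thus
\eqref{Ecrit} holds, and Theorem~\ref{TB} gives
\begin{align*}
\capa_\sigma(m,d)&\geq\frac{4k-1}{4k+2}\,(m-4k-1)(d-2)\\
&\geq md\left(1-\frac{3}{4k}-\frac{4k+1}{m}-\frac2d\right).
\end{align*}
Now $3/(4k)\leq1/\mu\leq1/\sqrt m+4/\sqrt D$ and $(4k+1)/m\leq5/\sqrt m$,
while $4/\sqrt D+2/d\leq6/\sqrt d$. This proves the lower bound. The limit
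follows from it and Proposition~\ref{Pupper}.
\end{proof}

\section{Memorization and odd activations}\label{Sodd}

In this last section we prove Theorem~\ref{TC}. The Borsuk--Ulam theorem
takes the place of Theorem~\ref{Tkernel}, and no limit of networks is
needed. Let $\phi(t):=\sigma(b+t)-\sigma(b)$ be as in the theorem, and
choose $\rho>0$ such that $\phi$ is odd and analytic on $(-\rho,\rho)$. For
$W=(w_1,\dots,w_m)\in(\R^d)^m$, define
\[
F_W(x):=\sum_{j=1}^m2^j\,\phi(w_j^Tx).
\]
Then $F_W$ is a network with $m$ hidden units. The first lemma is another
application of the Vandermonde argument of \cite{GKR}.

\begin{lemma}\label{Lnonconst}
If $W\neq0$, then $F_W$ is not constant on any neighborhood of $0$.
\end{lemma}

\begin{proof}
Choose $\xi\in\R^d$ such that not all $w_j^T\xi$ vanish, and let
$\mu_1<\dots<\mu_r$ be the distinct nonzero values of $|w_j^T\xi|$. Since
$\phi$ is odd, for small $t$ we have
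\[
F_W(t\xi)=\sum_{l=1}^rc_l\,\phi(\mu_lt).
\]
Each $c_l$ is a nonempty signed sum of distinct powers of $2$, and hence is
nonzero. If $F_W$ were constant near $0$, then $\sum_lc_l\mu_l^p=0$ for
every $p$ with $\phi^{(p)}(0)\neq0$. There are at least $m\geq r$ such
exponents, contradicting Proposition~\ref{Pvdm}.
\end{proof}

Fix $R>0$. Let $\Omega\subset\R^d$ be the open ball of radius $R$ about
$0$, and let $\Sigma\cong S^{md-1}$ be the sphere of radius $\rho/R$ about
$0$ in $(\R^d)^m$. Then $F_W(x)$ is analytic in
$(W,x)\in\Sigma\times\Omega$, and $F_{-W}=-F_W$ on $\Omega$. The next lemma
follows a dimension count of Sontag \cite{Sontag97}; see also
\cite{Amir}.

\begin{lemma}\label{Lwitness}
For almost every $(x_0,\dots,x_{md})\in\Omega^{md+1}$, there is no
$W\in\Sigma$ with $F_W(x_0)=F_W(x_1)=\dots=F_W(x_{md})$.
\end{lemma}

\begin{proof}
Suppose that $(W,x_0,\dots,x_{md})$ satisfies these equations. By
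Lemma~\ref{Lnonconst}, the analytic function $x\mapsto F_W(x)-F_W(x_0)$ is
not identically zero on the connected set $\Omega$. So it vanishes to
finite order at each $x_i$. Hence for $1\leq i\leq md$ there is a
multi-index $\alpha_i$ such that
\[
G_i:=\partial_x^{\alpha_i}\bigl(F_W(x)-F_W(x_0)\bigr)\big|_{x=x_i}
\]
satisfies $G_i=0$ and $\nabla_{x_i}G_i\neq0$.

The function $G_i$ does not involve $x_j$ for $j\neq0,i$. Thus, for fixed
$(\alpha_i)$, these conditions define a submanifold of
$\Sigma\times\Omega^{md+1}$ of codimension $md$. Its dimension is
$(md+1)d-1$, so its projection to $\Omega^{md+1}$ is null. There are only
countably many choices of $(\alpha_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
Let $n:=md+1$, let $X\in\Omega^n$ satisfy the conclusion of
Lemma~\ref{Lwitness}, and let $y\in\R^n$. If $y$ is a multiple of $\one$,
then a constant network fits it. Otherwise the quotient
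$\R^n/\operatorname{span}(\one,y)$ has dimension $md-1$. The map that sends
$W\in\Sigma$ to the class of $(F_W(x_i))_i$ in this quotient is continuous
and odd, so it has a zero by the Borsuk--Ulam theorem. At this zero,
\[
(F_W(x_i))_i=\alpha y+\beta\one
\]
for some $\alpha,\beta\in\R$, and $\alpha\neq0$ by the choice of $X$. The
network $(F_W-\beta)/\alpha$ then fits the labels $y$. Letting $R$ run
through the positive integers completes the proof.
\end{proof}

\begin{remark}
Our results do not apply to piecewise linear activations such as the
rectified linear unit, for which the limit \eqref{Elim} has no quadratic
term. They also leave open the terms of lower order than $md$, and the
leading constant for networks with several hidden layers.
\end{remark}

\end{document}
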